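\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[A non-local Burgers equation: an elementary proof]
{Global well-posedness of a non-local Burgers equation on the torus:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Imbert, Shvydkoy and
Vigneron on the equation
\[
u_t-u|\n|u+|\n|(u^2)=0 .
\]
Positive periodic data generate a global solution, which is smooth at positive
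times with bounds that depend on the data only through their minimum and
maximum. The proof consists of a two-point maximum principle and one energy
inequality. It needs no De Giorgi iteration, no Schauder estimate and no
Beale--Kato--Majda criterion. The same two estimates give weak solutions for
bounded data and exponential convergence to a constant.
\end{abstract}

\keywords{non-local Burgers equation, maximum principle, H\"older estimates,
global regularity}
\subjclass[2020]{35K55, 35R11, 35B65}

\maketitle

\section{Introduction}

Several scalar models of fluid dynamics are critical: the norm controlled by the
maximum principle is invariant under the scaling of the equation. The best known
is the critically dissipative surface quasi-geostrophic (SQG) equation.
Caffarelli and Vasseur \cite{CV} proved its global regularity by De Giorgi
iteration, while Kiselev, Nazarov and Volberg \cite{KNV} did so by comparing the
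values of the solution at two points.

\bigskip
We bring the second point of view to the Non-local Burgers equation
\begin{equation}\label{e:main}
u_t=N(u):=u|\n|u-|\n|(u^2),\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $|\n|=(-\Delta)^{1/2}$. Imbert, Shvydkoy and Vigneron \cite{ISV} proved
that it is globally well posed for positive data. Their argument has four
stages: a local theory, a Beale--Kato--Majda criterion, the De Giorgi theorem of
Caffarelli, Chan and Vasseur \cite{CCV} applied to $u^2$, and the Schauder
estimates of Imbert, Jin and Shvydkoy \cite{IJS}. The last stage rests in turn
on the regularity theory of non-divergence integro-differential equations. The
extension to other nonlinearities by Tan and Vigneron \cite{TV} follows the same
plan, and we know of no other proof.

\bigskip
We identify functions on $\T^d$ with periodic functions on $\R^d$. With
$K(z)=c_d|z|^{-d-1}$, one has
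$|\n|f(x)=\pv\int_{\R^d}(f(x)-f(x+z))K(z)\,dz$, and therefore
\begin{equation}\label{e:int}
N(f)(x)=\pv\int_{\R^d}\bigl(f(x+z)-f(x)\bigr)f(x+z)K(z)\,dz .
\end{equation}
All estimates will be made on smooth solutions of
\begin{equation}\label{e:visc}
u_t=N(u)+\nu\Delta u,\qquad 0\le\nu\le1 .
\end{equation}
We write $|f|_p$ for the norm of $L^p(\T^d)$ and $\|f\|_s=||\n|^sf|_2$ for the
seminorm of $\dot H^s(\T^d)$. The following structural facts will be used.
\begin{itemize}
\item[(CC)] The identity of C\'ordoba and C\'ordoba \cite{CC}: by the integral
formula for $|\n|$,
\[
v|\n|v=\tfrac12|\n|(v^2)+\Gamma(v),\qquad
\Gamma(v)(x)=\tfrac12\int_{\R^d}(v(x+z)-v(x))^2K(z)\,dz\ge0 .
\]
Thus $\int\Gamma(v)=\|v\|_{1/2}^2$, and for every smooth $f\ge a$,
\begin{equation}\label{e:coer}
\int f\,v|\n|v\ \ge\ a\|v\|_{1/2}^2+\tfrac12\int v^2|\n|f .
\end{equation}
\item[(ML)] Local momentum law: by (CC), $N(f)=\Gamma(f)-\frac12|\n|(f^2)$.
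\item[(E)] Energy: $\int fN(f)=0$ because $|\n|$ is symmetric. So $|u(t)|_2$ is
non-increasing, and it is constant if $\nu=0$.
\item[(MP)] Maximum principle: if $u(0)>0$, then $\min u(t)$ is non-decreasing
and $\max u(t)$ is non-increasing, strictly so while $u(t)$ is not constant.
Indeed, these two functions are Lipschitz, and at almost every time their
derivatives equal $u_t$ at an extremal point. While $u>0$, \eqref{e:int} gives
$u_t$ the required sign there. In particular $u$ stays positive.
\end{itemize}

\bigskip
Here is a summary of the results and of the methods. The datum satisfies
$0<a\le u_0\le b$.

\medskip
\noindent{\bf H\"older estimate.} For an explicit $\kappa=\kappa(d)>0$ and
$\alpha=\kappa a/b$, the $C^\alpha$ seminorm of the solution does not increase,
and
\[
|u(x,t)-u(y,t)|\le(b-a)\Bigl(\frac{|x-y|}{bt}\Bigr)^{\alpha}.
\]
This follows from a pointwise inequality for $N$, Lemma~\ref{l:two}.

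\smallskip
\noindent{\bf Instant regularization.} Given the H\"older bound, the
dissipation absorbs every error term in the $H^k$ energy estimate. This treats
all $k$ at once, with no bootstrap, and gives for all $n\ge0$ and $t_0>0$
\begin{equation}\label{e:instant}
\|u\|_{C^n(\T^d\times[t_0,\infty))}\le C(d,n,t_0,a,b).
\end{equation}
The bounds of \cite{ISV} on the $C^{k+\alpha_k,\alpha_k}_{x,t}$ norm of $u$ and
on the Lipschitz norm of $\n_x^ku$ over $\T^d\times(t_0,T)$ follow by taking
$n=k+1$.

\smallskip
\noindent{\bf Global existence.} Both estimates are uniform in $\nu$. A single
vanishing viscosity limit therefore produces the global solution, with no
separate local theory for \eqref{e:main}. The result, Theorem~\ref{t:global},
is the main theorem of \cite{ISV} (Theorem~2.5 in the arXiv version, whose
numbering we use). As in \cite{ISV}, it concerns the torus. We do not discuss
the local theory on $\R^d$.

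\smallskip
\noindent{\bf Weak solutions and long-time asymptotics.} The same limit handles
bounded data, and the same energy inequality gives exponential decay.
Theorems~\ref{t:weak} and~\ref{t:asympt} recover in this way Theorems~2.6
and~3.2 of \cite{ISV}.

\bigskip
The tools have a history. Doubling the variables to obtain H\"older estimates is
the method of Ishii and Lions \cite{IL}, developed for non-local equations by
Barles, Chasseigne and Imbert \cite{BCI}. It is akin to the method of
\cite{KNV}, which was applied to the Euler alignment system in \cite{DKRT}. The
closest strategy to ours is that of Constantin, Tarfulea and Vicol \cite{CTV}
for critical SQG: propagate a H\"older norm whose exponent is small in terms of
the sup norm, then pass to higher norms. See \cite{Cas} for a recent variant.
Time-dependent moduli and weights were used to produce H\"older continuity in
\cite{Ki,CZV,CCZV}. The interpolation inequality \eqref{e:GN} is of a standard
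kind, proved as in Hedberg \cite{He} and in Oru's lemma (see \cite{BM}). Three
devices come from \cite{ISV}: the pairing of jumps that land at the same point,
which serves there to bound the amplitude; the Leibniz expansion in the energy
estimate; and the one-sided use of (ML) at $t=0$.

What appears to be new is that the two-point method applies to \eqref{e:main}
for every ratio $b/a$. The apparent obstacles are that the kernel $f(x+z)K(z)$
in \eqref{e:int} is not even in $z$, and that the integrand need not be
monotone in $f(x+z)$ when $b>2a$. The two identities \eqref{e:id} remove both.

\bigskip
Section~\ref{s:global} contains the estimates and the construction of
solutions, and Section~\ref{s:long} the asymptotics. None of the results just
cited is needed in the proofs, which use only textbook facts such as the Sobolev
embedding and the algebra property of $H^s$ for $s>d/2$. Unless stated
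otherwise, $C$ and $c$ are positive constants that depend only on $d$, $a$, $b$
and the order of differentiation.

\section{Global well-posedness with positive initial data}\label{s:global}

Fix $0<a\le b$ and set
\[
\omega=c_d|\mathbb S^{d-1}|,\qquad
\kappa=\frac{2^{-d-2}\omega}{1+9\omega}<\frac12,\qquad
\alpha=\frac{\kappa a}{b},\qquad
[f]=\sup_{x\ne y\in\R^d}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
By a \emph{smooth solution} we mean a solution $u\in C^\infty(\T^d\times[0,T])$
of \eqref{e:visc} with $a\le u(0)\le b$. By (MP), it satisfies $a\le u\le b$.

\subsection{A two-point maximum principle}

\begin{lemma}[Two-point inequality]\label{l:two}
Let $f\in C^2(\R^d)$ with $a\le f\le b$. If $x\neq y$ and
$f(x)-f(y)=[f]\,|x-y|^\alpha$, then
\[
N(f)(x)-N(f)(y)\le-\kappa a\,\frac{f(x)-f(y)}{|x-y|}.
\]
\end{lemma}

\begin{proof}
Both sides scale in the same way under dilations, so we may assume that
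$e=x-y$ is a unit vector. Put $H=f(x)-f(y)=[f]\le b$ and
\[
p(z)=f(x+z)-f(x),\qquad q(z)=f(y)-f(y-z).
\]
Since $p(z)=f(x+z)-f(y)-H$ and $q(z)=f(x)-f(y-z)-H$, we have
\begin{equation}\label{e:pq}
p(z),\ q(z)\ \le\ H\bigl(|e+z|^\alpha-1\bigr).
\end{equation}
By \eqref{e:int}, with $z$ replaced by $-z$ in the integral at $y$,
\[
N(f)(x)-N(f)(y)=\pv\int I(z)K(z)\,dz,\qquad I(z)=p(z)f(x+z)+q(z)f(y-z).
\]

\step{Step 1: Short jumps.} Let $|z|\le1$. By \eqref{e:pq} and the concavity of
$s\mapsto s^{\alpha/2}$,
\[
p,\ q\ \le\ \phi:=\tfrac12\alpha H\bigl(|e+z|^2-1\bigr)
=\alpha H\bigl(e\cdot z+\tfrac12|z|^2\bigr).
\]
Moreover $|\phi|\le\frac32\alpha b\le a$. Hence the right-hand sides of the
identities
\begin{equation}\label{e:id}
\begin{split}
\phi f(x)+\phi^2-p\,f(x+z)&=(\phi-p)\bigl(f(x+z)+\phi\bigr),\\
\phi f(y)-\phi^2-q\,f(y-z)&=(\phi-q)\bigl(f(y-z)-\phi\bigr)
\end{split}
\end{equation}
are non-negative. Adding them gives $I\le(f(x)+f(y))\phi$. The odd part of
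$\phi$ drops out of the principal value, and $\int_{|z|\le1}|z|^2K=\omega$.
Thus
\begin{equation}\label{e:short}
\pv\int_{|z|\le1}IK\le\omega\,\alpha bH .
\end{equation}

\step{Step 2: Long jumps.} Let $|z|>1$. By the concavity of
$s\mapsto s^{2\alpha}$,
\[
|e+z|^\alpha-1\le2\alpha\bigl(|e+z|^{1/2}-1\bigr)\le2\alpha|z|^{1/2}.
\]
Splitting $p$ and $q$ into positive and negative parts and using \eqref{e:pq},
we get
\[
I\le b(p_++q_+)-a(p_-+q_-)\le4\alpha bH|z|^{1/2}-a(p_-+q_-).
\]
To bound the negative parts from below, pair $z$ with $z'=-e-z$. Then
$y-z'=x+z$, so $p(z)+q(z')=-H$, and therefore $p_-(z)+q_-(z')\ge H$. If
$|z|>2$, then $1<|z'|\le2|z|$, so that $K(z')\ge2^{-d-1}K(z)$. Consequently
\[
\int_{|z|>1}(p_-+q_-)K\ge2^{-d-1}H\int_{|z|>2}K=2^{-d-2}\omega H .
\]
Since $\int_{|z|>1}|z|^{1/2}K=2\omega$, we obtain
\begin{equation}\label{e:long}
\int_{|z|>1}IK\le8\omega\,\alpha bH-2^{-d-2}\omega\,aH .
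\end{equation}
As $\alpha b=\kappa a$, the right-hand sides of \eqref{e:short} and
\eqref{e:long} add up to $(9\kappa-2^{-d-2})\omega aH$, which is $-\kappa aH$.
\end{proof}

\begin{proposition}[H\"older estimate]\label{p:holder}
Every smooth solution satisfies, for $0<t\le T$,
\begin{equation}\label{e:holder}
[u(t)]\le\min\bigl\{[u(0)],\ (b-a)(bt)^{-\alpha}\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\rho\ge0$. For $x\ne y$ in $\R^d$ and $0\le t\le T$, let
\[
Q(x,y,t)=(\rho+bt)^\alpha\,\frac{u(x,t)-u(y,t)}{|x-y|^\alpha}.
\]
We claim that $Q\le\max\{\rho^\alpha[u(0)],\,b-a\}$. We may assume $\sup Q>0$.
The supremum is then attained at some $(x,y,t)$, because $u$ is periodic and
$Q\to0$ uniformly as $|x-y|$ tends to $0$ or $\infty$. If $t=0$, the claim is
clear.

If $t>0$, then $\p_tQ\ge0$ at this point, and Lemma~\ref{l:two} applies to
$u(t)$ at $x$ and $y$. Also $\Delta u(x,t)-\Delta u(y,t)\le0$, since
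$z\mapsto u(x+z,t)-u(y+z,t)$ is maximal at $z=0$. Therefore
\[
0\le\frac{\p_tQ}{Q}\le\frac{\alpha b}{\rho+bt}-\frac{\kappa a}{|x-y|}.
\]
As $\alpha b=\kappa a$, this says that $|x-y|\ge\rho+bt$, whence $Q\le b-a$.
The claim is proved. The two bounds in \eqref{e:holder} follow by dividing by
$\rho^\alpha$ and letting $\rho\to\infty$, and by taking $\rho=0$.
\end{proof}

\subsection{From H\"older continuity to smoothness}

\begin{lemma}[Energy inequality]\label{l:energy}
Every smooth solution satisfies, for every integer $k\ge1$,
\begin{equation}\label{e:energy}
\frac{d}{dt}\|u\|_k^2+a\|u\|_{k+1/2}^2\le C\,[u]^{(2k+1)/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=k+\frac12$. We write $D^j$ for any Fourier multiplier whose symbol
is homogeneous of degree $j$ and smooth away from the origin. Only finitely many
of them will occur.

\step{Step 1: Leibniz expansion.} Let $\p=\p_{i_1}\cdots\p_{i_k}$ and $v=\p u$.
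The viscous term has a favorable sign, so
\[
\frac12\frac{d}{dt}|v|_2^2\le\int v\,\p(u|\n|u)-\int(|\n|v)\,\p(u^2).
\]
Here $\p(u|\n|u)$ is $u|\n|v$ plus terms $D^ju\,D^{k+1-j}u$ with $1\le j\le k$.
Likewise, $\p(u^2)$ is $2uv$ plus terms $D^ju\,D^{k-j}u$ with $1\le j\le k-1$.
When the latter terms are paired with $|\n|v$, we write
$|\n|v=-\operatorname{div}(\n|\n|^{-1}v)$ and integrate by parts. The two
leading terms add up to $-\int uv|\n|v$, to which we apply \eqref{e:coer}.
Summing over $i_1,\dots,i_k$, we obtain
\begin{equation}\label{e:tri}
\frac12\frac{d}{dt}\|u\|_k^2+a\|u\|_\sigma^2
\le C\sum\int|D^ku|\,|D^ju|\,|D^{k+1-j}u|,
\end{equation}
where the sum is finite and $1\le j\le k$ in every term.

\step{Step 2: Interpolation.} We claim that, for $1\le j\le k$,
\begin{equation}\label{e:GN}
|D^ju|_{2/\theta_j}\le C\,[u]^{1-\theta_j}\|u\|_\sigma^{\theta_j},
\qquad\theta_j=\frac{j-\alpha}{\sigma-\alpha}\in(0,1).
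\end{equation}
Choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with
$\sum_{l\in\Z}\chi(2^{-l}\xi)=1$ for $\xi\neq0$. Let $u_l$ be the image of $u$
under the multiplier $\chi(2^{-l}\xi)$. Then
$D^ju_l(x)=2^{lj}\int_{\R^d}\psi(z)u(x-2^{-l}z)\,dz$, where $\widehat\psi$ is
$\chi$ times the symbol of $D^j$. Since $\psi$ is a Schwartz function with zero
mean, $|D^ju_l|\le C2^{l(j-\alpha)}[u]$. On the other hand, by Plancherel's
theorem, the function
\[
g(x)=\Bigl(\sum_l2^{2l(\sigma-j)}|D^ju_l(x)|^2\Bigr)^{1/2}
\]
satisfies $|g|_2\le C\|u\|_\sigma$. Summing two geometric series, we find
\[
|D^ju(x)|\le C\sum_{l\in\Z}
\min\bigl\{2^{l(j-\alpha)}[u],\ 2^{-l(\sigma-j)}g(x)\bigr\}
\le C\,[u]^{1-\theta_j}g(x)^{\theta_j},
\]
and \eqref{e:GN} follows.

\step{Step 3: Absorption.} In each term of \eqref{e:tri},
\[
\theta_k+\theta_j+\theta_{k+1-j}=\frac{2\sigma-3\alpha}{\sigma-\alpha}
=2-\varepsilon,\qquad\varepsilon=\frac{\alpha}{\sigma-\alpha}>0 .
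\]
By H\"older's inequality on $\T^d$, \eqref{e:GN} and Young's inequality, the
right-hand side of \eqref{e:tri} is at most
\[
C[u]^{1+\varepsilon}\|u\|_\sigma^{2-\varepsilon}
\le\frac a2\|u\|_\sigma^2+C[u]^{2(1+\varepsilon)/\varepsilon}.
\]
Finally, $2(1+\varepsilon)/\varepsilon=(2k+1)/\alpha$.
\end{proof}

\begin{proposition}[Sobolev bounds]\label{p:sob}
Every smooth solution satisfies, for every integer $k\ge1$ and $0<t\le T$,
\begin{align}
\|u(t)\|_k^2&\le\|u(0)\|_k^2+Ct\,[u(0)]^{(2k+1)/\alpha},\label{e:prop}\\
\|u(t)\|_k&\le Ct^{-k}.\label{e:smooth}
\end{align}
\end{proposition}

\begin{proof}
The first bound in \eqref{e:holder}, inserted in \eqref{e:energy}, gives
\eqref{e:prop}. Next, let $Y=\|u\|_k^2$. Since $|u|_2\le C$, interpolation
between $L^2$ and $\dot H^{k+1/2}$ gives $\|u\|_{k+1/2}^2\ge cY^{1+1/(2k)}$. By
the second bound in \eqref{e:holder},
\[
Y'+cY^{1+1/(2k)}\le Ct^{-2k-1}.
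\]
Choose $L$ with $cL^{1+1/(2k)}-2kL>C$. Then $Lt^{-2k}$ is a strict
supersolution of this inequality. It exceeds $Y$ near $t=0$, and hence on all of
$(0,T]$.
\end{proof}

\subsection{Global classical solutions}

\begin{theorem}[Global well-posedness]\label{t:global}
Let $m>d/2+1$ be an integer and let $u_0\in H^m(\T^d)$ be positive. Put
$a=\min u_0$ and $b=\max u_0$. Then \eqref{e:main} has a solution
\[
u\in C([0,\infty);H^m)\cap C^1([0,\infty);H^{m-1}),\qquad u(0)=u_0 .
\]
It satisfies $a\le u\le b$, it is $C^\infty$ for $t>0$, and it obeys
\eqref{e:instant}. Any solution in the same class on an interval $[0,T)$, with
the same datum, coincides with $u$.
\end{theorem}

\begin{proof}
In Steps 1--3 we use only that $u_0$ is measurable and $a\le u_0\le b$.

\step{Step 1: Regularization.} For $0<\nu\le1$ we solve \eqref{e:visc} with the
datum $u_\nu(0)=e^{\nu\Delta}u_0$, which is smooth and lies between $a$ and $b$.
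Fix an integer $r>d/2+1$. For real $s\ge r$, the spaces $H^s$ and $H^{s-1}$ are
algebras, so $N$ is a bounded quadratic map from $H^s$ to $H^{s-1}$. The
operator $e^{\nu t\Delta}$ maps $H^{s-1}$ to $H^{s+1/2}$ with norm at most
$C_\nu(1+t^{-3/4})$, which is integrable near $t=0$. The contraction principle
thus gives a solution of
\[
u_\nu(t)=e^{\nu t\Delta}u_\nu(0)+\int_0^te^{\nu(t-t')\Delta}N(u_\nu(t'))\,dt'
\]
in $C([0,\tau];H^r)$, with $\tau>0$ depending only on $\nu$ and on a bound for
the $H^r$ norm of the datum. The same formula upgrades $C([0,\tau];H^s)$ to
$C([0,\tau];H^{s+1/2})$. So $u_\nu$ is smooth in $x$, and then in $t$ by the
equation. By (MP) and \eqref{e:prop}, its $H^r$ norm stays bounded on bounded
time intervals. Hence $u_\nu$ extends to a smooth solution for all $t\ge0$.

\step{Step 2: Limit.} By \eqref{e:smooth}, every Sobolev norm of $u_\nu(t)$ is
bounded for $t\ge t_0$, uniformly in $\nu$. Differentiating \eqref{e:visc} in
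time, we get the same for $\p_t^lu_\nu$ by induction on $l$. Thus the $u_\nu$
satisfy \eqref{e:instant} uniformly in $\nu$. By the Arzel\`a--Ascoli theorem,
along a sequence $\nu\to0$ they converge with all their derivatives, locally
uniformly on $\T^d\times(0,\infty)$. The limit $u$ solves \eqref{e:main} for
$t>0$, lies between $a$ and $b$, and satisfies \eqref{e:instant} and
\eqref{e:smooth}.

\step{Step 3: The initial value in $L^2$.} Let $\varphi\in C^\infty(\T^d)$ be
non-negative. By (ML),
\[
\frac{d}{dt}\int u_\nu\varphi
\ge-\frac12\int u_\nu^2|\n|\varphi+\nu\int u_\nu\Delta\varphi\ge-C_\varphi ,
\]
with $C_\varphi$ independent of $\nu$. In the limit,
$\int(u_0-u(t))\varphi\le C_\varphi t$. By (E) we also have
$|u(t)|_2\le|u_0|_2$. Therefore
\[
\tfrac12|u(t)-u_0|_2^2\le\int(u_0-u(t))\,u_0\le C_\varphi t+b\,|u_0-\varphi|_1 .
\]
Let $t\to0$, and then let $\varphi\to u_0$ in $L^1$, which is possible since
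$u_0\ge0$. We conclude that $u(t)\to u_0$ in $L^2$.

\step{Step 4: The initial value in $H^m$.} Now let $u_0\in H^m\subset C^1$. The
heat semigroup increases neither $\|\cdot\|_m$ nor $[\,\cdot\,]$, so
\eqref{e:prop} gives in the limit
\[
\|u(t)\|_m^2\le\|u_0\|_m^2+Ct\,[u_0]^{(2m+1)/\alpha}.
\]
With Step 3, this shows that $u(t)\rightharpoonup u_0$ in $H^m$ and that
$\limsup_{t\to0}\|u(t)\|_m\le\|u_0\|_m$. The convergence is therefore strong.
So $u\in C([0,\infty);H^m)$ and $u_t=N(u)\in C([0,\infty);H^{m-1})$.

\step{Step 5: Uniqueness.} Let $\tilde u$ be another solution and put
$w=u-\tilde u$. Then $w_t=w|\n|u+\tilde u|\n|w-|\n|((u+\tilde u)w)$. By
\eqref{e:coer}, which extends to $H^m$ by density,
\[
\frac12\frac{d}{dt}|w|_2^2=\int w^2|\n|u-\int u\,w|\n|w\le\frac12\int w^2|\n|u .
\]
Since $|\n|u\in C([0,\infty);H^{m-1})$ and $H^{m-1}\subset L^\infty$,
Gr\"onwall's lemma gives $w=0$.
\end{proof}

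\subsection{Weak solutions with bounded data}

\begin{theorem}[Global weak solution]\label{t:weak}
Let $u_0\in L^\infty(\T^d)$ with $0<a\le u_0\le b$. There exists
\[
u\in L^\infty(\T^d\times\R_+)\cap L^2(\R_+;\dot H^{1/2})\cap C([0,\infty);L^2)
\]
which solves \eqref{e:main} classically for $t>0$, obeys \eqref{e:instant}, and
tends to $u_0$ as $t\to0$, strongly in $L^2$ and weakly$^*$ in $L^\infty$. The
energy $|u(t)|_2$ is conserved. For $0\le t_1\le t_2$ and
$\varphi\in C^\infty(\T^d\times[0,\infty))$,
\begin{equation}\label{e:weak}
\int u\varphi\,dx\,\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int
\Bigl(u\,\p_t\varphi+\varphi\,\Gamma(u)-\tfrac12u^2|\n|\varphi\Bigr)\,dx\,dt .
\end{equation}
In particular, the momentum $\int u(t)$ is continuous on $[0,\infty)$ and
$\int u(t_2)-\int u(t_1)=\int_{t_1}^{t_2}\|u\|_{1/2}^2\,dt$.
\end{theorem}

\begin{proof}
Take the function $u$ given by Steps 1--3 above. It is bounded and continuous in
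$L^2$ up to $t=0$, which gives the weak$^*$ convergence and, with (E), the
conservation of energy. For $t_1>0$, identity \eqref{e:weak} is (ML). Taking
$\varphi=1$ shows that
\[
\int_0^\infty\|u\|_{1/2}^2\,dt=\int_0^\infty\!\!\int\Gamma(u)\,dx\,dt
\le(b-a)|\T^d| .
\]
Dominated convergence then extends \eqref{e:weak} to $t_1=0$.
\end{proof}

\section{Long-time behavior}\label{s:long}

Once the solution is nearly constant, the right-hand side of \eqref{e:energy} is
negligible compared with the dissipation.

\begin{theorem}[Exponential convergence]\label{t:asympt}
Let $u$ be the solution constructed in Theorem~\ref{t:global} or
Theorem~\ref{t:weak}, and let $u_\infty=|\T^d|^{-1/2}|u_0|_2$. Then $\min u(t)$
increases and $\max u(t)$ decreases, strictly so while $u(t)$ is not constant.
For every $n\ge0$ and $t\ge1$,
\[
\|u(t)-u_\infty\|_{C^n(\T^d)}\le C(d,n,a,b)\,e^{-at/4}.
\]
\end{theorem}

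\begin{proof}
The monotonicity is (MP). Fix an integer $k>n+1+d/2$ and let $Y=\|u\|_k^2$. On
the torus, $Y\le\|u\|_{k+1/2}^2$ and $[u]\le C|\n u|_\infty\le CY^{1/2}$. Hence
\eqref{e:energy} gives, for $t\geq1$,
\[
Y'+aY\le CY^{(2k+1)/(2\alpha)}.
\]
The exponent on the right exceeds $1$, and $Y\le Ct^{-2k}$ by \eqref{e:smooth}.
So $Y'\le-aY/2$ after a time that depends only on $d,k,a,b$. It follows that
$Y\le Ce^{-at/2}$ for $t\ge1$. By the Sobolev embedding,
$\|\n u(t)\|_{C^n}\le Ce^{-at/4}$. Finally, the conservation of energy places
$u_\infty$ between $\min u(t)$ and $\max u(t)$, so that
$|u(t)-u_\infty|_\infty\le C|\n u(t)|_\infty$.
\end{proof}

\end{document}
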